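\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\dv}{div}

\makeatletter
\@namedef{subjclassname@2020}{%
  \textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}

\title[Vanishing of the heat kernel for a Hardy-type drift]{A short proof of the vanishing heat kernel bound for supercritical fractional diffusion with Hardy-type drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-local operators, heat kernel estimates, Hardy drift, maximum principle}

\subjclass[2020]{35K08, 47D07 (primary), 60J35 (secondary)}

\begin{abstract}
Kinzebulatov, Madou and Sem\"{e}nov proved that a repulsive Hardy-type drift forces the heat kernel of the critical or supercritical fractional diffusion equation to vanish at the origin to an explicit order. We derive their bound from three elementary differential inequalities, and construct the semigroup using Gronwall's lemma.
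\end{abstract}

\maketitle

\section{Introduction and main result}

\textbf{1.~}We consider the equation
\begin{equation}
\label{eq}
\partial_t u + (-\Delta)^{\frac{\alpha}{2}}u - b \cdot \nabla u=0 \quad \text{ in } \mathbb R^d, \qquad 0<\alpha \leq 1,
\end{equation}
in which the order of the diffusion does not exceed the order of the drift term. The vector field $b$ is bounded, is smooth in $\mathbb R^d \setminus \{0\}$, has bounded gradient in $\{|x| \geq 1\}$, and satisfies
\begin{equation}
\label{hardy}
b(x)=\kappa|x|^{-\alpha}x \quad \text{ for } 0<|x|<1, \qquad \kappa>0.
\end{equation}

Such a drift belongs to the scaling-critical class $C^{0,1-\alpha}$ (to $L^\infty$ if $\alpha=1$). For drifts in this class, solutions are H\"{o}lder continuous by Constantin-Wu \cite{CW} (for $\alpha<1$, $\dv b=0$) and Silvestre \cite{S}. Heat kernel bounds were obtained by Maekawa-Miura \cite{MM} for divergence-free drifts, and by Menozzi-Zhang \cite{MZ} for drifts whose H\"{o}lder exponent exceeds $1-\alpha$. For $1<\alpha<2$, two-sided bounds for the Hardy drift are due to Kinzebulatov-Sem\"{e}nov-Szczypkowski \cite{KSS} (attraction) and Kinzebulatov-Sem\"{e}nov \cite{KS} (repulsion).

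Our purpose is to give a simple proof of the following theorem, which for $d \geq 3$ is the main result of Kinzebulatov-Madou-Sem\"{e}nov \cite{KMS}. Let $\gamma(s):=2^s\pi^{\frac{d}{2}}\Gamma(\frac{s}{2})/\Gamma(\frac{d-s}{2})$, and let $\beta \in ]0,\alpha[$ be the solution of
\begin{equation}
\label{beta_eq}
\beta\frac{d+\beta-2}{d+\beta-\alpha} \frac{\gamma(d+\beta-2)}{\gamma(d+\beta-\alpha)}=\kappa
\end{equation}
(there is exactly one, see Appendix \ref{app}).

\begin{theorem}
\label{thm}
Let $d \geq 2$, $0<\alpha \leq 1$, $\kappa>0$. The $C_0$ semigroups $e^{-t\Lambda}$ in $L^r$, $r \in [1,\infty[$, that Proposition \ref{prop} below associates with $\Lambda=(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla$ have a common integral kernel. It can be chosen so that
\begin{equation}
\label{ub}
0 \leq e^{-t\Lambda}(x,y) \leq Ct^{-\frac{d}{\alpha}} \bigl[1 \wedge t^{-\frac{\beta}{\alpha}}|y|^\beta \bigr], \qquad 0<t \leq 1, \quad x,y \in \mathbb R^d.
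\end{equation}
\end{theorem}

In \cite{KMS} it is also assumed that $|\dv b| \leq C|x|^{-\alpha}$ at infinity. We do not need this.

The idea is that $\dv b$ acts as an absorbing Hardy potential. Suppose for a moment that \eqref{hardy} holds in the whole space. Then \eqref{beta_eq} says that $\Lambda^*|x|^\beta=0$, and a solution $u \geq 0$ of \eqref{eq} formally satisfies
$$
\frac{d}{dt}\int u\,|x|^\beta dx=0, \qquad \frac{d}{dt}\int u\,dx=-\kappa(d-\alpha)\int u\,|x|^{-\alpha}dx.
$$
By the first identity, little mass can lie far from the origin. By the second, the mass near the origin is absorbed quickly. Together they make the mass decay as $t^{-\frac{\beta}{\alpha}}$. The remaining factor $t^{-\frac{d}{\alpha}}$ comes from evaluating the equation at a maximum point of $u$.

The proof in \cite{KMS} discards the positive part of $\dv b$ at this stage. It applies instead the desingularization theorem of \cite{KS}, which rests on a Sobolev inequality, a weighted $L^2$ estimate and the Coulhon-Raynaud extrapolation. The hypothesis of that theorem is checked for a family of weights, by mollifying them with the adjoint semigroup and invoking the Lumer-Phillips theorem. None of this is needed below. Nor do we need the $L^2$ gradient estimate by which the semigroup is constructed in \cite{KMS}, and which requires $d \geq 2+\alpha$.

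Several ingredients are borrowed. The Lyapunov function $|x|^\beta$, and its use for a weighted $L^1$ bound with an error that is small in $L^1$, come from \cite{KS,KMS}. Our Lemma \ref{lem} is a single-scale version of \cite[Lemma 1]{KMS}, and we prove it in full. The argument closest to ours in plan is that of Jakubowski-Wang \cite[Sect.\,3.1]{JW} for the Schr\"{o}dinger operator $(-\Delta)^{\frac{\alpha}{2}}+\kappa|x|^{-\alpha}$. They also pass from a conserved moment to the mass and then to the kernel, but do so by an iteration that uses exact scaling and domination by the free heat kernel. Differential inequalities of the type we use go back to Nash \cite{N}, and we integrate them as in Schonbek's splitting method \cite{Sch}. The estimate at a maximum point is that of C\'{o}rdoba-C\'{o}rdoba \cite{CC}. The convergence proof is an elementary instance of the method of Crippa-De Lellis \cite{CD}; see Zhang \cite{Z} for equations with jumps.

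\medskip

\textbf{2.~}We use the same regularization as \cite{KMS}, so the heat kernel in Theorem \ref{thm} is the one considered there. For $0<\varepsilon \leq 1$ let $|x|_\varepsilon:=\sqrt{|x|^2+\varepsilon}$, and let $b_\varepsilon$ be any smooth vector fields such that
$$
b_\varepsilon=\kappa|x|_\varepsilon^{-\alpha}x \;\text{ in } \{|x|<1\}, \qquad b_\varepsilon=b \;\text{ in } \{|x|>2\},
$$
$b_\varepsilon \rightarrow b$ in $C^1(\{1 \leq |x| \leq 2\})$ as $\varepsilon \downarrow 0$, and $|\nabla b_\varepsilon|$, $|\dv b_\varepsilon| \leq \sigma$ in $\{|x| \geq 1\}$ with $\sigma$ independent of $\varepsilon$. Then
\begin{equation}
\label{div}
\dv b_\varepsilon=\kappa|x|_\varepsilon^{-\alpha}\bigl(d-\alpha|x|^2|x|_\varepsilon^{-2}\bigr) \geq \kappa(d-\alpha)|x|_\varepsilon^{-\alpha} \quad \text{ in } \{|x|<1\},
\end{equation}
and so $\dv b_\varepsilon \geq -\sigma$ everywhere. Put
$$
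A:=(-\Delta)^{\frac{\alpha}{2}}, \qquad \Lambda^\varepsilon:=-\varepsilon\Delta+A-b_\varepsilon\cdot\nabla, \qquad D(\Lambda^\varepsilon):=D(\Delta).
$$

\begin{proposition}
\label{prop}
Let $d \geq 2$, $0<\alpha \leq 1$, $\kappa>0$, $r \in [1,\infty[$. As $\varepsilon \downarrow 0$, the operators $e^{-t\Lambda^\varepsilon}$ converge strongly in $L^r$, locally uniformly in $t \geq 0$. The limit $e^{-t\Lambda}$ is a positivity preserving, $L^\infty$ contractive $C_0$ semigroup with $\|e^{-t\Lambda}\|_{r \rightarrow r} \leq e^{\sigma t/r}$. These semigroups are consistent in $r$, and $\Lambda f=Af-b\cdot\nabla f$ for $f \in C_c^\infty$.
\end{proposition}

We rely on two textbook facts about $\Lambda^\varepsilon$ with $\varepsilon$ fixed.

(a) A perturbation of relative bound zero of the generator of a holomorphic semigroup again generates a holomorphic semigroup \cite[Sect.\,3.2]{P}. This applies to $-\Lambda^\varepsilon$, viewed as a perturbation of $\varepsilon\Delta$, and gives consistent semigroups in $L^r$, $r \in [1,\infty[$, and in $C_\infty$. In particular, if $f \in C_c^\infty$ and $u(t)=e^{-t\Lambda^\varepsilon}f$, then $u$, $\partial_t u$, $\nabla u$, $\Delta u$, $Au$ are continuous functions of $t \geq 0$ with values in $L^1 \cap C_\infty$.

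(b) Let $L$ be the $\alpha$-stable process generated by $-A$, let $B$ be an independent Brownian motion, and let $X^\varepsilon_t(x)$ solve the equation with bounded Lipschitz drift
\begin{equation}
\label{sde}
X_t^\varepsilon(x)=x+\int_0^t b_\varepsilon(X_s^\varepsilon(x))ds+L_t+\sqrt{2\varepsilon}B_t.
\end{equation}
Then $e^{-t\Lambda^\varepsilon}f(x)=\mathbb E f(X_t^\varepsilon(x))$ for $f \in C_c^\infty$, by It\^{o}'s formula applied to mollifications of $u$.

\subsection*{Notations}
Put $\langle v\rangle:=\int_{\mathbb R^d}v\,dx$ and $\langle v,w\rangle:=\langle vw\rangle$. The space of continuous functions vanishing at infinity is denoted by $C_\infty$. We use the representation
\begin{equation}
\label{A}
Av(x)=a\int_{\mathbb R^d}\frac{2v(x)-v(x+z)-v(x-z)}{|z|^{d+\alpha}}dz, \qquad a=a(d,\alpha)>0.
\end{equation}
Positive constants $c$, $C$ may change from line to line and never depend on the regularization parameters. In Sections \ref{thm_sect} and \ref{lem_sect} they depend only on $d$, $\alpha$, $\kappa$, $\sigma$.

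\section{Proof of Proposition \ref{prop}}

We compare the solutions of \eqref{sde} driven by the same noise. The drift is locally Lipschitz away from the origin, and for most starting points little time is spent near the origin.

\begin{claim}
\label{cl1}
For each path of $(L,B)$ and each Borel function $g \geq 0$,
$$
\langle g \circ X_t^\varepsilon\rangle \leq e^{\sigma t}\langle g\rangle.
$$
\end{claim}

\begin{proof}
Put $Z:=L+\sqrt{2\varepsilon}B$. Then $\xi:=X^\varepsilon-Z$ solves the ordinary differential equation $\dot\xi=b_\varepsilon(\xi+Z_t)$. By Liouville's formula, $x \mapsto X_t^\varepsilon(x)$ is a diffeomorphism with Jacobian $\exp\int_0^t \dv b_\varepsilon(X_s^\varepsilon(x))ds \geq e^{-\sigma t}$.
\end{proof}

By (b), Claim \ref{cl1} and Jensen's inequality, $e^{-t\Lambda^\varepsilon}$ preserves positivity and
\begin{equation}
\label{Lr}
\|e^{-t\Lambda^\varepsilon}f\|_r \leq e^{\sigma t/r}\|f\|_r, \qquad 1 \leq r \leq \infty.
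\end{equation}

\begin{claim}
\label{cl2}
Put $\eta_\varepsilon:=\sqrt{\varepsilon}+\max_{1 \leq |x| \leq 2}|b_\varepsilon-b|$. For all $\varepsilon,\delta \in ]0,1]$, $x \neq 0$ and $y \in \mathbb R^d$,
$$
|b_\varepsilon(x)-b_\delta(y)| \leq c(1+|x|^{-1})\bigl(|x-y|+\eta_\varepsilon+\eta_\delta\bigr).
$$
\end{claim}

\begin{proof}
Since $\alpha \leq 1$, we have $|b_\delta| \leq c$ and $|\nabla b_\delta(z)| \leq c(1+|z|^{-1})$. Using the first bound if $|x-y|>\frac{|x|}{2}$ and the second otherwise, we get $|b_\delta(x)-b_\delta(y)| \leq c(1+|x|^{-1})|x-y|$. For $0<|x|<1$,
$$
|b_\varepsilon(x)-b(x)|=\kappa|x|^{1-\alpha}\Bigl(1-\frac{|x|^\alpha}{|x|_\varepsilon^\alpha}\Bigr) \leq \kappa\Bigl(1-\frac{|x|}{|x|_\varepsilon}\Bigr) \leq \frac{\kappa\sqrt{\varepsilon}}{|x|}.
$$
Hence $|b_\varepsilon(x)-b_\delta(x)| \leq c(1+|x|^{-1})(\eta_\varepsilon+\eta_\delta)$ for all $x \neq 0$.
\end{proof}

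\begin{claim}
\label{cl3}
If $f \in C_c^\infty$, $T>0$, then $\sup_{t \leq T}\|e^{-t\Lambda^\varepsilon}f-e^{-t\Lambda^\delta}f\|_1 \rightarrow 0$ as $\varepsilon,\delta \downarrow 0$.
\end{claim}

\begin{proof}
Here the constants may depend on $f$ and $T$, but are not random. Fix a path of $(L,B)$ and put
$$
G(x):=\int_0^T \frac{\mathbf 1_{\{|X_s^\varepsilon(x)|<1\}}}{|X_s^\varepsilon(x)|}ds, \qquad \eta:=\eta_\varepsilon+\eta_\delta+|\sqrt{2\varepsilon}-\sqrt{2\delta}|\max_{s \leq T}|B_s|.
$$
Since $d \geq 2$, Claim \ref{cl1} gives $\langle G\rangle \leq c$. Thus, for $N \geq 1$, the set $\{G>N\}$ has measure at most $c/N$. If $G(x) \leq N$, then by Claim \ref{cl2} the continuous function $D(t):=|X_t^\varepsilon(x)-X_t^\delta(x)|+\eta_\varepsilon+\eta_\delta$ satisfies
$$
D(t) \leq \eta+c\int_0^t\bigl(1+|X_s^\varepsilon(x)|^{-1}\bigr)D(s)ds,
$$
so $D \leq \eta e^{cN}$ on $[0,T]$ by Gronwall's lemma. By Claim \ref{cl1} again, for each $t \leq T$ the function $f\circ X_t^\varepsilon-f\circ X_t^\delta$ vanishes outside a set of measure at most $c$. As $f$ is bounded and Lipschitz,
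$$
\|f\circ X_t^\varepsilon-f\circ X_t^\delta\|_1 \leq c\bigl(N^{-1}+\eta e^{cN}\bigr), \qquad t \leq T.
$$
Take expectations, let $\varepsilon,\delta \downarrow 0$, so that $\mathbb E\eta \rightarrow 0$, and then let $N \rightarrow \infty$.
\end{proof}

By the $L^\infty$ bound in \eqref{Lr}, Claim \ref{cl3} holds in the norm of each $L^r$, $r<\infty$. By \eqref{Lr} and density, it extends to all $f \in L^r$. The limit inherits the semigroup property, strong continuity, positivity, consistency and \eqref{Lr}. Finally, if $f \in C_c^\infty$, then $\Lambda^\varepsilon f \rightarrow Af-b\cdot\nabla f$ in $L^r$. Passing to the limit in $f-e^{-t\Lambda^\varepsilon}f=\int_0^te^{-s\Lambda^\varepsilon}\Lambda^\varepsilon f\,ds$, we find $\Lambda f=Af-b\cdot\nabla f$. \hfill \qed

\section{Proof of Theorem \ref{thm}}
\label{thm_sect}

Fix $\chi \in C_c^\infty(\{|x|<2\})$ with $0 \leq \chi \leq 1$ and $\chi=1$ in $\{|x| \leq 1\}$. We use one weight,
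$$
\psi(x):=\chi(x)|x|^\beta+1-\chi(x).
$$
Thus $\psi=|x|^\beta$ for $|x| \leq 1$, $1 \leq \psi \leq |x|^\beta$ for $|x| \geq 1$, and $\psi-1 \in W^{2,1}$. Write $(\Lambda^\varepsilon)^*\varphi:=-\varepsilon\Delta\varphi+A\varphi+\dv(b_\varepsilon\varphi)$. The next lemma, proved in Section \ref{lem_sect}, is the only place where \eqref{beta_eq} enters.

\begin{lemma}
\label{lem}
There are $\lambda=\lambda(d,\alpha,\kappa,\sigma)$ and functions $V_\varepsilon \geq 0$ such that
$$
\bigl(\lambda+(\Lambda^\varepsilon)^*\bigr)\psi \geq -V_\varepsilon \quad \text{a.e.}, \qquad \|V_\varepsilon\|_1 \rightarrow 0 \quad \text{as } \varepsilon \downarrow 0.
$$
\end{lemma}

Increasing $\lambda$, we may assume that $\lambda \geq \sigma+\kappa(d-\alpha)$. Put $p:=\frac{\beta}{\alpha}$. Then
\begin{equation}
\label{q}
q:=\lambda+\dv b_\varepsilon \geq \kappa(d-\alpha)\bigl(\psi+\varepsilon^{\frac{\beta}{2}}\bigr)^{-\frac{1}{p}}>0 \quad \text{ in } \mathbb R^d.
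\end{equation}
For $|x|<1$ this follows from \eqref{div} and $|x|_\varepsilon^\beta \leq |x|^\beta+\varepsilon^{\frac{\beta}{2}}$, and for $|x| \geq 1$ from $\psi \geq 1$.

Fix $0 \leq f \in C_c^\infty$. For $0 \leq t \leq 1$ put
$$
u(t):=e^{-\lambda t}e^{-t\Lambda^\varepsilon}f, \qquad m(t):=\langle u(t)\rangle, \qquad M(t):=\|u(t)\|_\infty.
$$
Then $0 \leq u \leq \|f\|_\infty$, and
\begin{equation}
\label{test}
\frac{d}{dt}\langle u,\varphi\rangle=-\bigl\langle u,(\lambda+(\Lambda^\varepsilon)^*)\varphi\bigr\rangle \quad \text{ for } \varphi=1 \text{ and } \varphi=\psi.
\end{equation}
Indeed, for $\varphi=1$ this holds because, by (a), $\Delta u$, $Au$ and $\dv(b_\varepsilon u)$ have integral zero. For $\varphi \in C_c^\infty$ it is integration by parts. It extends by density to $\varphi \in W^{2,1}$, and so to $\psi-1$, since $u$, $\partial_t u$ are bounded and $(\Lambda^\varepsilon)^*:W^{2,1} \rightarrow L^1$ is continuous.

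\medskip

\textit{Step 1 (the moment).} By \eqref{test} and Lemma \ref{lem},
$$
m'=-\langle u,q\rangle \leq 0, \qquad \frac{d}{dt}\langle u,\psi\rangle \leq \|f\|_\infty\|V_\varepsilon\|_1.
$$
Hence, for $t \leq 1$, we have $m(t) \leq \|f\|_1$ and
\begin{equation}
\label{moment}
\bigl\langle u(t),\psi+\varepsilon^{\frac{\beta}{2}}\bigr\rangle \leq K_\varepsilon:=\langle f,\psi\rangle+\|f\|_\infty\|V_\varepsilon\|_1+\varepsilon^{\frac{\beta}{2}}\|f\|_1.
\end{equation}

\medskip

\textit{Step 2 (the mass).} For every $\rho>0$ we have $q \geq \rho-\rho^{1+p}q^{-p}$, because either $q \geq \rho$ or the right-hand side is negative. So \eqref{q} and \eqref{moment} give
$$
m'+\rho m=\langle u,\rho-q\rangle \leq \rho^{1+p}\langle u,q^{-p}\rangle \leq c\rho^{1+p}K_\varepsilon.
$$
With $\rho=\frac{1+p}{t}$ this reads $(t^{1+p}m)' \leq cK_\varepsilon$. Integrating from $0$, and recalling that $m \leq \|f\|_1$, we obtain
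\begin{equation}
\label{mass}
t^pm(t) \leq c\bigl[t^p\|f\|_1 \wedge K_\varepsilon\bigr], \qquad 0<t \leq 1.
\end{equation}

\medskip

\textit{Step 3 (the maximum).} By (a), $M$ is Lipschitz. Let $t>0$ be a point where it is differentiable, and let $x_0$ be a maximum point of $u(t) \in C_\infty$. Since $M(t)-M(s) \leq u(t,x_0)-u(s,x_0)$ for $s<t$, we have $M'(t) \leq \partial_tu(t,x_0)$. At $(t,x_0)$ we also have $\nabla u=0$ and $\Delta u=\lim_{s \downarrow 0}s^{-1}(e^{s\Delta}u-u) \leq 0$. Therefore $M'(t) \leq -Au(t,x_0)$.

At $x_0$ the integrand in \eqref{A} is non-negative. Keeping only $|z|>R$, we get
$$
Au(t,x_0) \geq a_1R^{-\alpha}M(t)-2aR^{-d-\alpha}m(t), \qquad R>0,
$$
where $a_1=a_1(d,\alpha)>0$. Thus, writing $\rho=a_1R^{-\alpha}$,
$$
M'+\rho M \leq c\rho^{1+\frac{d}{\alpha}}m \qquad \text{for a.e.\ $t$ and all $\rho>0$}.
$$
With $n:=1+p+\frac{d}{\alpha}$ and $\rho=\frac{n}{t}$ this reads $(t^nM)' \leq ct^pm$. The right-hand side of \eqref{mass} is non-decreasing in $t$, so integration from $0$ yields
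\begin{equation}
\label{max}
M(t) \leq ct^{-\frac{d}{\alpha}}\bigl[\|f\|_1 \wedge t^{-p}K_\varepsilon\bigr], \qquad 0<t \leq 1.
\end{equation}

\medskip

Now let $\varepsilon \downarrow 0$. Since $K_\varepsilon \rightarrow \langle f,\psi\rangle$, Proposition \ref{prop} and \eqref{max} give, for $0<t \leq 1$ and $0 \leq f \in C_c^\infty$,
\begin{equation}
\label{final}
0 \leq e^{-t\Lambda}f \leq Ct^{-\frac{d}{\alpha}}\bigl[\|f\|_1 \wedge t^{-\frac{\beta}{\alpha}}\langle f,\psi\rangle\bigr] \quad \text{a.e.}
\end{equation}
By density and the semigroup property, $e^{-t\Lambda}$ is bounded from $L^1$ to $L^\infty$ for all $t>0$. Every such operator has a kernel in $L^\infty(\mathbb R^d \times \mathbb R^d)$ (the Dunford-Pettis theorem). The kernel is non-negative, so by consistency and monotone convergence it represents $e^{-t\Lambda}$ in every $L^r$, $r \in [1,\infty[$.

Let $\zeta_k \geq 0$ be standard mollifiers. Take $f=\zeta_k(\cdot-y)$ in \eqref{final}, integrate against $\zeta_k(\cdot-x)$ and let $k \rightarrow \infty$. Since $\psi(y) \leq |y|^\beta$, we obtain \eqref{ub} at every Lebesgue point $(x,y)$ of the kernel. On the remaining null set we define the kernel to be zero. \hfill \qed

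\section{Proof of Lemma \ref{lem}}
\label{lem_sect}

For $x \neq 0$ write $(\Lambda^\varepsilon)^*\psi=F+E_\varepsilon$, where
$$
F:=A\psi+\dv(b\psi), \qquad E_\varepsilon:=-\varepsilon\Delta\psi+(b_\varepsilon-b)\cdot\nabla\psi+\psi\dv(b_\varepsilon-b).
$$
The function $E_\varepsilon$ vanishes for $|x|>2$, tends to $0$ pointwise, and satisfies $|E_\varepsilon| \leq c|x|^{\beta-2}$. Since $d \geq 2$ and $\beta>0$, dominated convergence shows that $V_\varepsilon:=|E_\varepsilon|$ tends to $0$ in $L^1$. It remains to prove that $F \geq -\lambda\psi$.

1) Let $0<|x|<1$. We use the classical formula for the fractional Laplacian of a power (see e.g.\,\cite{Kw} or \cite[Sect.\,2.3]{JW}): for $0<\beta<\alpha$ and $x \neq 0$,
\begin{align*}
A|x|^\beta & =2^\alpha\frac{\Gamma(\frac{d+\beta}{2})\Gamma(\frac{\alpha-\beta}{2})}{\Gamma(-\frac{\beta}{2})\Gamma(\frac{d+\beta-\alpha}{2})}|x|^{\beta-\alpha} \\
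& =-\beta(d+\beta-2)\frac{\gamma(d+\beta-2)}{\gamma(d+\beta-\alpha)}|x|^{\beta-\alpha}.
\end{align*}
By \eqref{beta_eq}, this equals $-\kappa(d+\beta-\alpha)|x|^{\beta-\alpha}=-\dv(b\psi)(x)$. Since $\psi \leq |\cdot|^\beta$ everywhere, with equality at $x$, \eqref{A} gives $A\psi(x) \geq A|x|^\beta$. Hence $F(x) \geq 0$.

2) Let $|x| \geq 1$. The function $\psi$ is bounded and has bounded second derivatives outside the ball of radius $\frac{1}{2}$, so $|A\psi(x)| \leq c$ by \eqref{A}. Also $|\dv(b\psi)(x)| \leq c$ and $\psi(x) \geq 1$. Hence $F(x) \geq -\lambda\psi(x)$ with $\lambda:=2c$. \hfill \qed

\appendix

\section{Solvability of equation \eqref{beta_eq}}
\label{app}

Put $g(s):=\Gamma(s)/\Gamma(s+1-\frac{\alpha}{2})$, $s>0$. The left-hand side of \eqref{beta_eq} equals
$$
2^{\alpha-2}\beta\,g\Bigl(\frac{d+\beta}{2}\Bigr)g\Bigl(\frac{\alpha-\beta}{2}\Bigr).
$$
It is continuous in $\beta$, tends to $0$ as $\beta \downarrow 0$ and tends to $\infty$ as $\beta \uparrow \alpha$. Since $(\log\Gamma)''$ is decreasing, $\log g$ is convex. As $d+\beta>\alpha-\beta$, the expression is therefore strictly increasing on $]0,\alpha[$, and takes the value $\kappa$ exactly once.

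\end{document}
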